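# Corners of prescribed volume: a density version of Graham's theorem and effective bounds in Fish's product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish proved that $(E_1-E_1)(E_2-E_2)\supset k\mathbb Z$ for sets $E_1,E_2\subset\mathbb Z$ of positive density. Goswami and Liu extended this to differences in arbitrary dense subsets of $\mathbb Z^2$, with no bound on $k$. We prove a multiple recurrence theorem that contains both results. For $d\ge2$ and $0<\delta\le1$ there is $k\le\exp((2/\delta)^{O(d)})$ such that every subset of $\mathbb Z^d$ of upper Banach density at least $\delta$ contains, for each integer $n\neq0$, points $x,x+a_1e_1,\dots,x+a_de_d$ with $a_1\cdots a_d=kn$. This is the density version of Graham's theorem on monochromatic simplices of given volume. It also gives a single-exponential bound in Graham's theorem. Exponential growth of $k$ is necessary.

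## 1. Introduction

For a set $A$ in an invertible measure-preserving system $(\Omega,\mu,T)$, let $R(A)=\{n\in\mathbb Z:\mu(A\cap T^nA)>0\}$. We write $d^*$ for upper Banach density and $[N]=\{1,\dots,N\}$.

### Known results

**Products of return times.** Fish [5] proved that for sets $A,B$ of positive measure in two systems, $k\mathbb Z\subset R(A)\cdot R(B)$ for some $1\le k\le k_0$, where $k_0$ depends only on the two measures. His $k_0$ is triply exponential. For the corollary about subsets of $\mathbb Z/q\mathbb Z$ of densities $\alpha\ge\beta$, Shkredov [11] obtained the bound $\exp(O(\beta^{-4}))$, and remarked that $4$ can be lowered to $2+o(1)$.

**Two points in $\mathbb Z^2$.** Goswami and Liu [6] recently solved Problems 1 and 2 of [5]. They showed that for each $\delta>0$ there is $K(\delta)\geq1$ such that
$$K(\delta)\mathbb Z\subset\{xy:(x,y)\in E-E\}\qquad\text{whenever }E\subset\mathbb Z^2,\ d^*(E)\ge\delta. \tag{1}$$
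Their proof uses compactness and a measure classification of Björklund and Fish. It gives no bound on $K(\delta)$.

**Corners.** Call $\{x,x+a_1e_1,\dots,x+a_de_d\}\subset\mathbb Z^d$ a *corner with product* $a_1\cdots a_d$. Graham [7] proved that every $r$-colouring of $\mathbb Z^d$ contains a monochromatic corner whose product is a positive integer depending only on $r$ and $d$. His bound is an iterated van der Waerden number. He asked for a reasonable bound; see also Kovač [9, Problem 1]. Davies [4] records the density version of Graham's theorem, for $d=2$, as open. Kovač [9] and Bulj and Kovač [1] treat analogues for measurable subsets of Euclidean space, where the side lengths range over the reals.

### New results

**Theorem 1.** *There is an absolute constant $C\ge1$ with the following property. Let $d\ge2$, let $T_1,\dots,T_d$ be commuting invertible measure-preserving transformations of a probability space $(\Omega,\mu)$, and let $A\subset\Omega$ be measurable. For an integer $M\ge1$, let $a_1,\dots,a_{d-1}$ be independent uniformly random positive divisors of $M!$, and put $a_d=(M!)^{d-1}/(a_1\cdots a_{d-1})$. Then*
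$$\mathbb E\,\mu\big(A\cap T_1^{-a_1}A\cap\dots\cap T_d^{-a_d}A\big)\ \ge\ \mu(A)^{d+1}-C\,d\,M^{-1/3400}.$$

Bernoulli shifts show that the main term $\mu(A)^{d+1}$ is best possible. Replacing $T_d$ by $T_d^n$ gives the same bound for return times with product $n(M!)^{d-1}$. Fish's theorem follows by taking $T_1=T\times\mathrm{id}$, $T_2=\mathrm{id}\times S^n$ and the set $A\times B$.

**Corollary 2.** *For $d\ge2$ and $0<\delta\le1$ there is a positive integer $k=k(d,\delta)\le\exp((2/\delta)^{O(d)})$ such that the following hold for every integer $n\ne0$.*

1. *If $R\ge2dk|n|$, every $E\subset[R]^d$ with $|E|\ge\delta R^d$ contains a corner with product $kn$.*
2. *Every $E\subset\mathbb Z^d$ with $d^*(E)\ge\delta$ contains a corner with product $kn$.*
3. *Every colouring of the real cube $[0,2dk]^d$ with at most $1/\delta$ colours, measurable or not, contains a monochromatic vertex set of an axis-parallel right simplex of volume $1$.*

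Part 2 is the density version of Graham's theorem. It implies (1), because two of the points of a planar corner differ by $(a_1,-a_2)$. Parts 1 and 3 answer Graham's question and [9, Problem 1].

The single-exponential shape of the bound cannot be improved, even for colourings and $n=1$. Colouring $x$ by $x_1+\dots+x_d\bmod q$ forces $q^d\mid k$. So with $r$ colours one needs $k\ge\operatorname{lcm}(1,\dots,r)^d=e^{(d+o(1))r}$.

For two points, a separate short argument gives a much smaller exponent.

**Theorem 3.** *In (1) one can take $K(\delta)=\lceil C'\delta^{-12}\rceil!$, where $C'$ is an absolute constant.*

Finally, let $k_0(\alpha,\beta)$ be the least admissible $k_0$ in Fish's original theorem for sets of measures $\alpha$ and $\beta$. Here $k\le k_0$ may depend on the sets.

**Theorem 4.** *For $0<\beta\le\alpha\le1/2$ and $J=\lfloor1/\alpha\rfloor$,*
$$\operatorname{lcm}\{q\in\mathbb N:q<1/\alpha\}\ \le\ k_0(\alpha,\beta)\ \le\ \operatorname{lcm}(1,\dots,J)\,\beta^{-J}.$$
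*In particular, $(1-o(1))\alpha^{-1}\le\log k_0(\alpha,\alpha)\le(1+o(1))\alpha^{-1}\log\alpha^{-1}$ as $\alpha\to0$.*

### Method and notation

As in [6], we average over the divisors of a highly composite number. These averages are almost invariant under dilation.

The main task is to estimate the bilinear average of $T^af\cdot S^{M!/a}g$. We begin with one application of van der Corput's inequality followed by Fourier analysis, as in work on polynomial corners over finite fields [8] and over the reals [2]. The new step is a dilation of $a$ that turns the resulting correlations into a sum over incidences $s=t+mn$, twisted by phases $e(\theta n/m+\eta m/n)$. Lemma 7 controls this twist uniformly in $\theta$ and $\eta$. We have not optimised the exponents.

We write $e(x)=e^{2\pi ix}$, and $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. All implied constants are absolute. The *height* of a reduced fraction $u/v$ is $\max(|u|,|v|)$.

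Let $\nu_H$ be the distribution of the difference of two independent uniform elements of $[H]$. Thus $\nu_H(l)=\max(H-|l|,0)/H^2\le1/H$.

Apart from the spectral theorem, the only outside tool needed for Theorem 1 is the large sieve [10]. If the points $\xi_u$ are $1/N$-separated modulo $1$, then
$$\sum_u\Big|\sum_{y\in[N]}c_ye(\xi_uy)\Big|^2\le2N\sum_{y\in[N]}|c_y|^2. \tag{2}$$

## 2. Averages over divisors

Let $D$ be the set of positive divisors of $M!$, and let $\mathbb E_a$ denote the average over $a\in D$. Note that $b=M!/a$ is also uniform on $D$.

**Lemma 5.** *Let $r>0$ be a rational of height at most $Y$. Let $\Phi$ map $\mathbb Q_{>0}$ into the unit ball of a normed space. Then*
$$\|\mathbb E_a\Phi(ra)-\mathbb E_a\Phi(a)\|\le4Y/M.$$

*Proof.* For each prime $p$, the exponent $v_p(a)$ is uniform on an interval of $v_p(M!)+1>M/p$ integers. Hence the proportion of $a\in D$ with $ra\notin D$ is at most $\sum_p|v_p(r)|\,p/M$. The sum of the prime factors of a positive integer, with multiplicity, is at most that integer. So this proportion is at most $2Y/M$, and $|rD\,\triangle\,D|\le4Y|D|/M$. ∎

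**Parameters.** In proving Theorem 1 we may assume $M\ge2^{425}$, by enlarging $C$. In Sections 2–5 we put
$$L=\lfloor M^{1/425}\rfloor,\qquad N=L^{41},\qquad X=L^3N^2=L^{85}.$$
Thus $M\ge X^5$.

**Flows.** We may also assume that the $T_i$ are the time-one maps of commuting measure-preserving flows $(T_i^s)_{s\in\mathbb R}$ that are strongly continuous on $L^2$. To arrange this, pass to the suspension $\Omega\times[0,1)^d$ and the set $A\times[0,1)^d$. At time $s$, the $i$th flow replaces $\omega$ by $T_i^{\lfloor u_i+s\rfloor}\omega$ and $u_i$ by the fractional part of $u_i+s$. At integer times this is the original action times the identity.

For a flow $T$, a measurable $f:\Omega\to[0,1]$ and a real $y>0$, write $T^yf=f\circ T^y$ and define
$$P_yf=\sum_l\nu_X(l)\,T^{ly}f,\qquad f_y=f-P_yf,\qquad F(y)=f_y\cdot T^yf_y.$$
All three functions are bounded by $1$ in absolute value. Since $\sum_l|\nu_X(l+1)-\nu_X(l)|=2/X$, we have
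$$\|T^yP_yf-P_yf\|_\infty\le2/X. \tag{3}$$

For a family of functions $\Phi_a$ indexed by $a\in D$, put $\|\Phi_a\|_*=(\mathbb E_a\|\Phi_a\|_2^2)^{1/2}$.

**Lemma 6.**

1. *If $r>0$ is a rational of height at most $2X$, then $\|P_{ra}f-P_af\|_*\ll X^{-1/2}$.*
2. *We have $\|\mathbb E_{j\in[X]}T^{ja}f-P_af\|_*\ll X^{-1/2}$.*
3. *If $q\in[X]$ and $z_t\in\mathbb C$ satisfy $|z_t|\le1$, then $\big\|\sum_{t\in[X]}z_tF(qa/t)\big\|_*\ll X^{1/2}$.*

*Proof.* The function $\varphi(y)=\langle T^yf,f\rangle$ is real, even and bounded by $1$. Put $\kappa=\mathbb E_a\varphi(a)$. If $r\ne r'$ are rationals of height at most $2X^2$, then $|r-r'|$ has height at most $8X^4$. By Lemma 5,
$$\mathbb E_a\langle T^{ra}f,T^{r'a}f\rangle=\mathbb E_a\varphi(|r-r'|a)=\kappa+O(1/X).$$
Let $c$ be a complex function on these rationals with $\sum_rc(r)=0$. When we expand the square below, the contribution of $\kappa$ cancels, and we get
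$$\Big\|\sum_rc(r)T^{ra}f\Big\|_*^2\ll\|c\|_{\ell^2}^2+\|c\|_{\ell^1}^2/X. \tag{4}$$

In parts 1 and 2, the relevant $c$ is the difference of two probability distributions whose atoms all have mass at most $1/X$. Both parts therefore follow from (4).

For part 3, put $r_t=q/t$. These are distinct rationals of height at most $X$. Consider
$$\Sigma_a:=\sum_tz_tT^{r_ta}f_{r_ta}=\sum_tz_tT^{r_ta}f-\sum_tz_t\sum_l\nu_X(l)T^{(l+1)r_ta}f.$$
This has the form treated in (4), with $\|c\|_{\ell^1}\le2X$ and $\|c\|_{\ell^2}\le X^{1/2}+X\cdot X^{-1/2}$. Hence $\|\Sigma_a\|_*\ll X^{1/2}$. Finally,
$$\sum_tz_tF(r_ta)=f_a\Sigma_a+\sum_tz_t(f_{r_ta}-f_a)\,T^{r_ta}f_{r_ta}.$$
By part 1, each of the $X$ terms in the last sum has $\|\cdot\|_*$-norm $O(X^{-1/2})$. ∎

## 3. A matrix estimate

For a finite complex matrix $\Gamma$, define the normalised operator norm
$$\|\Gamma\|=\sup\big\{|\mathbb E_{i,j}\Gamma(i,j)\xi_i\zeta_j|:\ \mathbb E_i|\xi_i|^2\le1,\ \mathbb E_j|\zeta_j|^2\le1\big\}.$$
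We use three facts, each of which follows from the definition and Cauchy–Schwarz.

- **(a)** We have $\|\Gamma\|\le\max|\Gamma(i,j)|$. Multiplying rows or columns by scalars of modulus at most $1$ does not increase $\|\Gamma\|$.
- **(b)** We have $\|\Gamma\|^4\le\mathbb E_{i,i'}\big|\mathbb E_j\Gamma(i,j)\overline{\Gamma(i',j)}\big|^2$.
- **(c)** Suppose both index sets are Cartesian products. Let $\Gamma_{z,z'}$ be the submatrix obtained by fixing one row coordinate $z$ and one column coordinate $z'$. Then $\|\Gamma\|^2\le\mathbb E_{z,z'}\|\Gamma_{z,z'}\|^2$.

In the rest of this section and in the next, $i=(u,x)$ and $j=(v,y)$ range over $[L]\times[N]$. We abbreviate
$$m=ux,\qquad n=vy.$$

**Lemma 7.** *There is a continuous function $\Psi:[0,1]\to[0,\infty)$ with $\int_0^1\Psi^2\ll L^{-1/2}$ such that, for all $\gamma\in[0,1]$ and all $\theta,\eta\in\mathbb R$, the matrix*
$$\Gamma(i,j)=e\Big(\gamma mn+\theta\frac nm+\eta\frac mn\Big)$$
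*satisfies $\|\Gamma\|\le\Psi(\gamma)$.*

*Proof.* Call a real number $z$ *major* if $\|qz\|_{\mathbb T}\le L^4/N$ for some $q\in[L^4]$, and *minor* otherwise. Call the row $(u,x)$ major if $\theta/x$ is major. Call the column $(v,y)$ major if $\eta/y$ is major.

Write $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where

- $\Gamma_1$ keeps the entries in minor rows;
- $\Gamma_2$ keeps those in major rows and minor columns;
- $\Gamma_3$ keeps those in major rows and major columns.

*Minor rows.* Fix $x$ and $v$, with $z=\theta/x$ minor. The remaining $L\times N$ matrix has entries
$$\Gamma'(u,y)=e\big(zvy/u+u\psi(y)\big),\qquad\psi(y)=\gamma xvy+\frac{\eta x}{vy}.$$
Fix an integer $h$ with $0<|h|<L$. For $u,u+h\in[L]$,
$$\Gamma'(u,y)\overline{\Gamma'(u+h,y)}=e(\xi_uy)\,e(-h\psi(y)),\qquad\xi_u=\frac{zvh}{u(u+h)}.$$

We claim that the points $\xi_u$ are $1/N$-separated modulo $1$. Let $u\ne u'$ be two admissible values and put $Q=u(u+h)u'(u'+h)\le L^4$. Then $Q(\xi_u-\xi_{u'})=\pm qz$, where
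$$q=v\,|h|\,\big|u'(u'+h)-u(u+h)\big|\le L^4.$$
Also $q\neq0$, because $u(u+h)$ is strictly increasing where both factors are positive. Since $z$ is minor,
$$L^4/N<\|qz\|_{\mathbb T}\le L^4\|\xi_u-\xi_{u'}\|_{\mathbb T}.$$
This proves the claim.

By (2), $\sum_u|\mathbb E_y\Gamma'(u,y)\overline{\Gamma'(u+h,y)}|^2\le2$. Sum this over $h$ and add the diagonal $h=0$, which contributes $L$. Fact (b) then gives $\|\Gamma'\|^4\le5/L$. By (c), $\|\Gamma_1\|\ll L^{-1/4}$.

*Minor columns.* The same argument with rows and columns exchanged, followed by (a), gives $\|\Gamma_2\|\ll L^{-1/4}$.

*Major rows and columns.* Now fix $u$ and $v$. The nonzero entries of the remaining $N\times N$ submatrix of $\Gamma_3$ are
$$e\big(\gamma uv\,xy+\sigma(x)y+\tau(y)x\big),\qquad\sigma(x)=\frac{\theta v}{ux},\quad\tau(y)=\frac{\eta u}{vy}.$$
In a major row we have $\|qu\,\sigma(x)\|_{\mathbb T}\le L^5/N$ for some $q\in[L^4]$. For each $q$, this confines $\sigma(x)\bmod1$ to $qu\le L^5$ arcs of total length $2L^5/N$. These can be covered by $3L^6$ arcs of length $1/(LN)$.

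So the major rows split into at most $3L^{10}$ classes, on each of which $\sigma(x)$ is constant modulo $1$ up to an error of $1/(LN)$. The same holds for the major columns and $\tau(y)$.

Replace $\sigma$ and $\tau$ by these constants. Each entry changes by $O(1/L)$, so by (a) the norm changes by $O(1/L)$. Each block is now obtained from the matrix $(e(\gamma uv\,xy))_{x,y\in[N]}$ by multiplying rows and columns by scalars of modulus $0$ or $1$. By (b), that matrix has norm at most $w(uv\gamma)^{1/4}$, where
$$w(\gamma)=\mathbb E_{x,x',y,y'\in[N]}\,e\big(\gamma(x-x')(y-y')\big)\ge0.$$
Split the two test vectors according to the classes, and apply Cauchy–Schwarz to each sum over classes. This bounds the norm of the submatrix by $3L^{10}w(uv\gamma)^{1/4}+O(1/L)$.

*Conclusion.* Applying (c) to $\Gamma_3$ and adding the three bounds gives
$$\|\Gamma\|^2\ll L^{-1/2}+L^{20}\,\mathbb E_{u,v}\,w(uv\gamma)^{1/2}.$$
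Take $\Psi(\gamma)^2$ to be a suitable constant multiple of the right side. By orthogonality, $\int_0^1w(uv\gamma)\,d\gamma$ is the probability that $(x-x')(y-y')=0$, which is at most $2/N$. Hence
$$\int_0^1\Psi^2\ll L^{-1/2}+L^{20}N^{-1/2}\ll L^{-1/2}.\qquad∎$$

We need a vector-valued form of the lemma. Let $T,S$ be commuting flows, let $s_1,s_2\in\mathbb R$, and let $\xi_j,\zeta_i\in L^2(\Omega)$. Then
$$\Big|\mathbb E_{i,j}\,e(\gamma mn)\big\langle T^{s_1n/m}S^{s_2m/n}\xi_j,\zeta_i\big\rangle\Big|\le\Psi(\gamma)\big(\mathbb E_j\|\xi_j\|_2^2\big)^{1/2}\big(\mathbb E_i\|\zeta_i\|_2^2\big)^{1/2}. \tag{5}$$
Indeed, by the spectral theorem, $L^2(\Omega)$ is unitarily equivalent to an $L^2$ space on which $T^s$ and $S^s$ act as multiplication by $e(s\theta(\cdot))$ and $e(s\eta(\cdot))$, for real measurable functions $\theta,\eta$. Apply Lemma 7 at each point of that space, integrate, and use Cauchy–Schwarz.

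## 4. The bilinear estimate

**Proposition 8.** *Let $T,S$ be commuting flows and let $f,g:\Omega\to[0,1]$ be measurable. Let $P_y$ be the averaging operator of Section 2 for $T$, and let $Q_y$ be the one for $S$. Write $b=M!/a$. Then*
$$\big\|\mathbb E_a\,(T^af-P_af)\cdot S^bg\big\|_2\ll L^{-1/8}, \tag{6}$$
$$\big\|\mathbb E_a\,P_af\cdot(S^bg-Q_bg)\big\|_2\ll X^{-1/2}. \tag{7}$$

*Proof of (7).* By Lemma 5, the average equals
$$\mathbb E_a\mathbb E_{l\in[X]}\,P_{a/l}f\cdot(S^{lb}g-Q_{lb}g)+O(X/M).$$
By Lemma 6(1), we may replace $P_{a/l}f$ by $P_af$ and $Q_{lb}g$ by $Q_bg$, at a cost of $O(X^{-1/2})$ in $L^2$. Lemma 6(2), applied to $S$ and $g$, now gives (7).

*Proof of (6).* Rescale time in the flow $S$ so that $S^b$ becomes $S^{1/a}$. For $z>0$ put
$$W(z)=T^zf_z\cdot S^{1/z}g,\qquad G(z)=g\cdot S^{-1/z}g.$$
These functions are real and bounded by $1$. By (3), it suffices to prove $\|\mathbb E_aW(a)\|_2^2\ll L^{-1/4}$.

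**Step 1: van der Corput's inequality.** By Lemma 5 and convexity,
$$\|\mathbb E_aW(a)\|_2^2\le\mathbb E_a\big\|\mathbb E_{t\in[X]}W(at)\big\|_2^2+O(X/M).$$
Let $h_0\in[LN^2]$. For $l\in[L]$ we have $lh_0\le X/L$. So shifting $t$ by $lh_0$ changes a bounded average over $t\in[X]$ by $O(1/L)$. Therefore
$$\begin{aligned}\big\|\mathbb E_tW(at)\big\|_2^2&\le\mathbb E_t\big\|\mathbb E_{l\in[L]}W(a(t+lh_0))\big\|_2^2+O(1/L)\\&=2\,\mathbb E_{u\in[L]}\Big(1-\frac uL\Big)\mathbb E_t\big\langle W(at),W(a(t+uh_0))\big\rangle+O(1/L).\end{aligned}$$
Take $h_0=xvy$ and average over $x,y\in[N]$ and $v\in[L]$. Then $uh_0=mn$. Writing $c_i=1-u/L\in[0,1]$, we obtain
$$\|\mathbb E_aW(a)\|_2^2\le2I+O(1/L),\qquad I=\mathbb E_{i,j}\,c_i\,\mathbb E_t\,\mathbb E_a\big\langle W(at),W(a(t+mn))\big\rangle. \tag{8}$$

**Step 2: a dilation.** Fix $i,j,t$, and put $h=mn$ and $s=t+h$. Then $t,h,s\in[2X]$.

By Lemma 6(1), in $\mathbb E_a\langle W(at),W(as)\rangle$ we may replace both $f_{at}$ and $f_{as}$ by $f_{ah}$, at a cost of $O(X^{-1/2})$. We have
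$$as=at+ah,\qquad\frac1{as}=\frac1{at}-\frac h{ats}.$$
So the inner product becomes
$$\int T^{at}f_{ah}\cdot T^{as}f_{ah}\cdot S^{1/(at)}g\cdot S^{1/(as)}g\,d\mu=\big\langle T^{at}S^{-1/(at)}F(ah),\,G(ats/h)\big\rangle.$$

Now apply Lemma 5 with $r=n/(mt)$, which has height at most $X^2$. The substitution $a\mapsto ra$ sends
$$at\mapsto\frac{an}m,\qquad ah\mapsto\frac{an^2}t,\qquad\frac{ats}h\mapsto\frac{as}{m^2}.$$
Hence $I=I'+O(X^{-1/2})$, where
$$I'=\mathbb E_a\,\mathbb E_{i,j}\,c_i\,\mathbb E_t\Big\langle T^{an/m}S^{-m/(an)}F\Big(\frac{an^2}t\Big),\ G\Big(\frac{a(t+mn)}{m^2}\Big)\Big\rangle.$$
For fixed $a$, the argument of $F$ depends only on $(n,t)$, and the argument of $G$ depends only on $(m,s)$. The operator depends only on $(m,n)$.

**Step 3: Fourier expansion.** Define
$$\widehat F_{a,n}(\gamma)=\sum_{t\in[X]}e(\gamma t)F(an^2/t),\qquad\widehat G_{a,m}(\gamma)=\sum_{s\in[2X]}e(\gamma s)G(as/m^2).$$
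We take inner products to be linear in the first variable. Detecting the condition $s=t+mn$ by orthogonality gives
$$I'=\frac1X\,\mathbb E_a\int_0^1\mathbb E_{i,j}\,e(\gamma mn)\big\langle T^{an/m}S^{-m/(an)}\widehat F_{a,n}(\gamma),\ c_i\widehat G_{a,m}(\gamma)\big\rangle\,d\gamma.$$
Apply (5) for each $a$ and $\gamma$, and then Cauchy–Schwarz in $(a,\gamma)$:
$$|I'|\le\frac1X\Big(\int_0^1\Psi(\gamma)^2\,\mathbb E_j\mathbb E_a\|\widehat F_{a,n}(\gamma)\|_2^2\,d\gamma\Big)^{1/2}\Big(\mathbb E_i\mathbb E_a\int_0^1\|\widehat G_{a,m}(\gamma)\|_2^2\,d\gamma\Big)^{1/2}.$$

Since $n^2\le L^2N^2\le X$, Lemma 6(3) gives $\mathbb E_a\|\widehat F_{a,n}(\gamma)\|_2^2\ll X$ for every $\gamma$ and $n$. By Parseval, $\int_0^1\|\widehat G_{a,m}(\gamma)\|_2^2\,d\gamma\le2X$. Therefore
$$|I'|\ll\Big(\int_0^1\Psi^2\Big)^{1/2}\ll L^{-1/4}.$$
Together with (8), this proves (6). ∎

## 5. Proofs of Theorem 1 and Corollary 2

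*Proof of Theorem 1.* Let $f=1_A$ and $\delta=\mu(A)$. We may assume $\delta>0$. Write $P^{(i)}_y$ for the averaging operator of the flow $T_i$. The quantity to be estimated is
$$\mathbb E\int f\prod_{i=1}^dT_i^{a_i}f\,d\mu.$$

For $i=1,\dots,d-1$ in turn, fix all $a_j$ with $j\notin\{i,d\}$. Then $a_d=\lambda M!/a_i$ with $\lambda$ fixed, and only the $i$th and $d$th factors depend on $a_i$. The other factors are bounded by $1$. Apply (6) with $T=T_i$ and $S^s=T_d^{\lambda s}$. This replaces $T_i^{a_i}f$ by $P^{(i)}_{a_i}f$, at a cost of $O(L^{-1/8})$.

After these $d-1$ steps, apply (7) in the same way with $i=1$. This replaces $T_d^{a_d}f$ by $P^{(d)}_{a_d}f$. Our quantity therefore equals
$$\mathbb E\int f\prod_{i=1}^dP^{(i)}_{a_i}f\,d\mu+O(dL^{-1/8}).$$
Since $L^{-1/8}\ll M^{-1/3400}$, it remains to show that each of these integrals is at least $\delta^{d+1}$. This is a variant of Chu's inequality for conditional expectations [3], and we prove it directly.

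Fix $i$ and $a_i$, and put $\phi=\mathbb E_{l\in[X]}T_i^{la_i}f$. Then $P^{(i)}_{a_i}f=\mathbb E_{l\in[X]}T_i^{-la_i}\phi$, and each function $T_i^{-la_i}\phi$ is at least $1/X$ on $A$. By concavity of $\log$, invariance of $\mu$, and convexity of $z\log z$ (with $0\log0=0$),
$$\int_A\log P^{(i)}_{a_i}f\,d\mu\ \ge\ \mathbb E_l\int_A\log T_i^{-la_i}\phi\,d\mu\ =\ \int\phi\log\phi\,d\mu\ \ge\ \delta\log\delta.$$
Jensen's inequality for the probability measure $\delta^{-1}\mu|_A$ now gives
$$\int_A\prod_{i=1}^dP^{(i)}_{a_i}f\,d\mu\ \ge\ \delta\exp\Big(\frac1\delta\sum_{i=1}^d\int_A\log P^{(i)}_{a_i}f\,d\mu\Big)\ \ge\ \delta^{d+1}.\qquad∎$$

*Proof of Corollary 2.* Let $M$ be the least positive integer with $CdM^{-1/3400}<(\delta/2)^{d+1}$, and put $k=(M!)^{d-1}$. Then $\log k\le dM\log M\le(2/\delta)^{O(d)}$.

For part 1, put $R'=R+k|n|$ and regard $E$ as a subset of $(\mathbb Z/R'\mathbb Z)^d$. Its density there is at least $\delta(1+\frac1{2d})^{-d}\ge\delta/2$. Apply Theorem 1 to the translations by $e_1,\dots,e_{d-1},ne_d$. We get $x\in E$ and positive integers $a_i$ with product $k$ such that
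$$x+a_1e_1,\ \dots,\ x+a_{d-1}e_{d-1},\ x+na_de_d$$
all lie in $E$ modulo $R'$. Each displacement has length at most $k|n|=R'-R$. So there is no wrap-around, and these points lie in $E$ itself.

For part 2, take $R=2dk|n|$. Some translate of $[R]^d$ contains at least $\delta R^d$ points of $E$. Otherwise each contains at most $\lceil\delta R^d\rceil-1$, and tiling gives $d^*(E)<\delta$. Now apply part 1.

For part 3, note that $M>d$, so $\lambda=(d!/k)^{1/d}\le1$. Apply part 1, with $n=1$, to the largest colour class in the grid $\lambda\cdot[2dk]^d$. The resulting simplex has volume $\lambda^dk/d!=1$. ∎

## 6. Proof of Theorem 3

Write $b=M!/a$ as before. We first show that
$$\operatorname{Re}\mathbb E_a\,e(\theta a+\eta b)\ge-O(M^{-1/12})\qquad\text{for all }\theta,\eta\in\mathbb R. \tag{9}$$

We may assume $H=\lfloor M^{1/3}\rfloor\ge2$. Put $\nu=\nu_H$ and $\widehat\nu(\gamma)=\sum_l\nu(l)e(l\gamma)$. Then $0\le\widehat\nu\le1$ and $\int_0^1\widehat\nu=1/H$.

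Let $\kappa=\operatorname{Re}\mathbb E_a\,e(\eta b)$. By Lemma 5,
$$\operatorname{Re}\mathbb E_a\,e(\eta rb)=\kappa+O(1/H) \tag{10}$$
whenever $r$ is a product of $O(1)$ nonzero rationals of height at most $H^2$.

Put $\Phi=\widehat\nu(\eta b)$, a function of $a$. Expand $\widehat\nu$ and use (10) with $r=l$ and $r=l+1/t$. The terms with $r=0$ have weight at most $1/H$. For each $t\in[H]$, both $\mathbb E_a\Phi$ and $\operatorname{Re}\mathbb E_a\Phi\,e(\eta b/t)$ therefore equal $\kappa+O(1/H)$. Hence
$$\mathbb E_a\,\Phi\,|1-e(\eta b/t)|^2\ll1/H\qquad(t\in[H]). \tag{11}$$

Next, let $\rho=\rho(a)$ be the average of $e(\eta rb)$ over the quadruples in $[H]^4$ with $t_1+t_2=t_3+t_4$, where
$$r=\frac1{t_1}+\frac1{t_2}-\frac1{t_3}-\frac1{t_4}=\frac{(t_1+t_2)(t_3-t_1)(t_4-t_1)}{t_1t_2t_3t_4}.$$
If $V\asymp H^3$ is the number of these quadruples, then
$$V\rho=\int_0^1\Big|\sum_{t\in[H]}e(\eta b/t+\gamma t)\Big|^4d\gamma. \tag{12}$$
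In particular $0\le\rho\le1$.

Only a proportion $O(1/H)$ of the quadruples have $r=0$, so (10) gives $\mathbb E_a\rho=\kappa+O(1/H)$. Also $1-\operatorname{Re}e(\eta rb)\le2\sum_{i=1}^4|1-e(\eta b/t_i)|^2$, so (11) gives $\mathbb E_a\Phi(1-\rho)\ll1/H$. Thus
$$\mathbb E_a(1-\Phi)\rho=\mathbb E_a\rho-\mathbb E_a\Phi+\mathbb E_a\Phi(1-\rho)\ll1/H. \tag{13}$$

Since $2\sum_{t\in[H]}\nu(t)=1-1/H$, Lemma 5 gives
$$\mathbb E_a\,e(\theta a+\eta b)=\mathbb E_aZ+O(1/H),\qquad Z=2\sum_{t\in[H]}\nu(t)\,e(\theta at+\eta b/t).$$
By Fourier inversion for $\nu$, Hölder's inequality and (12),
$$|Z|\le2\|\widehat\nu\|_{4/3}(V\rho)^{1/4}\ll\rho^{1/4}.$$
So (13) gives $\mathbb E_a(1-\Phi)|Z|\ll H^{-1/4}$.

In $\mathbb E_a\Phi Z$, estimate (11) lets us replace each $e(\eta b/t)$ by $1$, at a cost of $O(H^{-1/2})$. What remains has real part $\mathbb E_a\Phi\,(\widehat\nu(\theta a)-1/H)\ge-1/H$. This proves (9).

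Now let $E\subset\mathbb Z^2$ have $d^*(E)\ge\delta$. Furstenberg's correspondence principle gives commuting invertible measure-preserving maps $T,S$ and a set $A$ with $\mu(A)\ge\delta$, such that $\mu(A\cap T^{-x}S^{-y}A)>0$ implies $(x,y)\in E-E$.

Given $n\in\mathbb Z$, integrate (9) against the spectral measure of $1_A-\mu(A)$ for the pair $(T,S^n)$. This measure has mass at most $\mu(A)$, so
$$\mathbb E_a\,\mu(A\cap T^{-a}S^{-nb}A)\ge\mu(A)^2-O(M^{-1/12})\,\mu(A).$$
The right side is positive when $M\ge C'\delta^{-12}$ with $C'$ large enough. Then $(a,nb)\in E-E$ for some factorisation $ab=M!$. ∎

## 7. Proof of Theorem 4

*Upper bound.* This is a more economical use of the product-system argument in [5, Lemma 2.1], which is due to Shkredov. Compare also the covering argument for $\mathbb Z/q\mathbb Z$ in [11].

By the pigeonhole principle, a set of measure $\rho>0$ has a positive return time that is at most $1/\rho$. Let $A$ and $B$ have measures $\alpha$ and $\beta$, in systems with transformations $T$ and $S$. Put $\Lambda=\operatorname{lcm}(1,\dots,J)$.

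Apply the pigeonhole bound to the Cartesian power $B^J$ under $S^{\Lambda}\times S^{\Lambda/2}\times\dots\times S^{\Lambda/J}$. This gives an integer $1\le m\le\beta^{-J}$ with $m\Lambda/j\in R(B)$ for all $j\in[J]$.

For any $n\in\mathbb Z$, apply the same bound to $A$ under $T^n$. This gives $j\in[J]$ with $jn\in R(A)$. Then
$$m\Lambda n=(jn)(m\Lambda/j)\in R(A)\cdot R(B).$$
So $k=m\Lambda$ works.

*Lower bound.* Rotate $\mathbb R/\mathbb Z$ by an irrational $\theta$, and take $A=[0,\alpha)$ and $B=[0,\beta)$. Every $x\in R(A)\cup R(B)$ satisfies $\|x\theta\|_{\mathbb T}<\alpha$.

Suppose that $k\mathbb Z\subset R(A)\cdot R(B)$ with $k\geq1$, and that some positive integer $q<1/\alpha$ does not divide $k$. By Vinogradov's theorem, $p\theta$ is equidistributed modulo $1$ as $p$ runs over the primes. So there is a prime $p$ with
$$\|p\theta-1/q\|_{\mathbb T}<(1/q-\alpha)/k.$$
In any factorisation of $kp$ into two integers, one factor is $\pm cp$, where $c$ is a positive divisor of $k$. Since $q\nmid c$,
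$$\|cp\theta\|_{\mathbb T}\ge\|c/q\|_{\mathbb T}-c\,\|p\theta-1/q\|_{\mathbb T}>\alpha.$$
Hence $kp\notin R(A)\cdot R(B)$, a contradiction. So every $q<1/\alpha$ divides $k$.

The asymptotic statement follows from the prime number theorem in the form $\log\operatorname{lcm}(1,\dots,J)=(1+o(1))J$. ∎
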